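\documentclass[leqno,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of logarithmic stability for the unknown boundary
and impedance in a parabolic inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bacchelli, Di Cristo, Sincich and Vessella showed that two thermal
measurements determine a corroded part of the boundary of a conductor,
and its Robin coefficient, with logarithmic stability. We give a simpler
proof, based on one cut-off function and one explicit barrier.
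\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a conductor whose boundary consists
of an accessible part $A$ and a corroded part $I$ that is out of reach.
A heat flux $g$ applied on $A$ produces the temperature $u$ that solves
\begin{equation}\label{problem}
\left\{\begin{array}{ll}
u_t=\Delta u & \text{in }\Omega\times(0,T],\\
u(\cdot,0)=0 & \text{in }\Omega,\\
\partial_\nu u=g & \text{on }A\times(0,T],\\
\partial_\nu u+\gamma u=0 & \text{on }I\times(0,T].
\end{array}\right.
\end{equation}
Here $\nu$ is the exterior unit normal and $\gamma(x,t)\ge0$ is the
surface impedance. One applies two fluxes $g,\tilde g$, records the
temperatures $u,\tilde u$ on a patch $\Sigma\subset A$, and asks how
stably these data determine $I$ and $\gamma$.

For a Dirichlet or Neumann condition on $I$, logarithmic stability was
proved in \cite{ABRV} in the stationary case, and for parabolic equations
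in \cite{CRV}; see also \cite{DRV,Ve}. For the stationary Robin problem,
uniqueness from two measurements is due to \cite{Ba,PP} and stability to
Sincich \cite{Si}. The logarithmic estimate for \eqref{problem} is the
main theorem of Bacchelli, Di Cristo, Sincich and Vessella \cite{BDSV}.
We know of no other proof of it.

The proof given here keeps the general plan of \cite{Si,BDSV}, which goes
back in part to \cite{ABRV}. One passes to $\lambda=\tilde u/u-1$, which
has zero normal derivative on $I$. One compares an upper and a lower bound
for $\lambda$ where two admissible domains differ. A rough estimate is then
improved by propagating smallness along cones. We carry out this plan as
follows.
\begin{itemize}
\item[i)] The upper bound comes from testing the equation for $\lambda$
with a compactly supported cut-off made from the two distance functions.
The computation is interior and needs no regularity of
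$\Omega_1\cap\Omega_2$, so one inequality serves for both the rough and
the final estimate. The regularized distance, the modified Hausdorff
distance and the Lipschitz description of $\partial(\Omega_1\cap\Omega_2)$
used in \cite{BDSV} are not needed. The remaining geometry is a comparison
of two tangent balls.
\item[ii)] The lower bound for $u$ follows from the comparison principle
and one barrier. This replaces the Harnack inequality at the Robin
boundary, proved in \cite{BDSV} by Moser iteration.
\item[iii)] The Cauchy problem is handled by extending by zero and
subtracting a double layer potential, which uses the $L^2$ data directly.
The lower bound for $\lambda$ is needed at one instant only. Both steps
reduce to the \emph{interior} two-sphere one-cylinder inequality of
Escauriaza, Fern\'andez and Vessella \cite{EFV}.
\end{itemize}
That inequality and standard linear parabolic theory are all that we quote.
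Some of the devices are familiar elsewhere. The barrier is a variant of the
slanted cylinder barrier of Krylov and Safonov \cite{KS}, which we allow to
cross the boundary. Flattening and reflecting a $C^{1,1}$ boundary follows
Adolfsson and Escauriaza \cite{AE}. Extension across the Cauchy surface is
a classical idea; see \cite{ARRV} for the elliptic case.

Section \ref{sec2} contains the hypotheses and the theorem. In Section
\ref{sec3} the theorem is deduced from four propositions, which are proved
in Sections \ref{sec4} and \ref{sec5}.

\section{Main Result}\label{sec2}

We write $x=(x',x_n)$, denote by $B_r(x)$ the open ball, and put
$B_r=B_r(0)$. The length $r_0$ of \cite{BDSV} is scaled to $1$. The norm
$C^{0,1}$ of a function of $(x,t)$ refers to the parabolic distance
$(|x-y|^2+|t-\tau|)^{1/2}$.

\begin{definition}
The boundary of $\Omega$ is of class $C^{1,1}$ with constant $L$ if each
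$P\in\partial\Omega$ can be brought to $0$ by a rigid motion after which
$\Omega\cap B_1=\{x\in B_1:x_n>\varphi(x')\}$, with $\varphi(0)=0$,
$\nabla\varphi(0)=0$ and $\|\varphi\|_{C^{1,1}}\le L$.
\end{definition}

\noindent\textbf{Assumptions on the domains}.
For $i=1,2$, $\Omega_i$ is a bounded domain with $|\Omega_i|\le M$, whose
boundary is of class $C^{1,1}$ with constant $L$ and has exterior normal
$\nu_i$. We have $\partial\Omega_i=\overline A\cup\overline{I_i}$, where
$A$ and $I_i$ are disjoint and open in $\partial\Omega_i$. The open set
$\Sigma\subset A$ contains $\partial\Omega_i\cap B_1(P_0)$ for some
$P_0\in\Sigma$. That $A$ is common to the two bodies is meant as follows:
there are $r_1>0$ and a connected set $\Gamma$ such that
\begin{equation}\label{common}
P-r_1\nu_1(P)\in\Gamma\ \text{ for }P\in A,\qquad
B_{r_1}(z)\subset\Omega_1\cap\Omega_2\ \text{ for }z\in\Gamma .
\end{equation}
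If $A$ is connected and the bodies lie on the same side of it, this is
automatic with $r_1$ depending only on $L$: take
$\Gamma=\{P-r_1\nu_1(P):P\in A\}$.

\medskip
\noindent\textbf{Assumptions on the boundary data}.
Put $A_i^s=\{x\in A:\dist(x,I_i)>s\}$. For $i=1,2$, the set $A_i^2$ is not
empty, and $g,\tilde g$ are supported in $A_i^1\times[0,T]$ and have
$C^{0,1}$ norm at most $E$. For some $t_1\in(0,T)$ and $\Phi_0,\Phi_1>0$,
\begin{gather}
g=\tilde g\ \text{ for }t\le t_1,\qquad g\ge0,\qquad
g\ge\Phi_1\ \text{ on }A_i^2\times[0,T],\label{flux}\\
\|\tilde g/g-m_i\|_{L^2(A_i^2\times(0,T))}\ge\Phi_0,\label{indep}
\end{gather}
where $m_i$ is the mean of $\tilde g/g$ over $A_i^2\times(0,T)$.

\medskip
\noindent\textbf{Assumptions on the surface impedance}.
The function $\gamma_i\ge0$ is supported in $I_i\times[0,T]$, and
$\|\gamma_i\|_{C^{0,1}}\le\overline\gamma$.

\medskip
The a priori data are $n,M,L,r_1,E,\Phi_0,\Phi_1,\overline\gamma,t_1,T$.

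\begin{remark}\rm
These are the hypotheses of \cite{BDSV}, with four points made explicit
that are used there without being listed.
\begin{itemize}
\item[a)] The sign condition $g\ge0$ is used in
\cite[Proposition 3.3]{BDSV}.
\item[b)] The quotient $\tilde g/g$ has to be taken where $g$ is bounded
below, since $g$ vanishes near $I_i$ and the proof of
\cite[Proposition 3.4]{BDSV} needs a bound for $u/g$. We take it on
$A_i^2$, as in \cite{Si}. Only the consequence \eqref{gap} below is used.
\item[c)] The constants depend on $E$ and on the Lipschitz norm of
$\gamma_i$, again as in \cite{Si}. Some such dependence is unavoidable:
for $\gamma_1=\gamma_2$ the impedance estimate is itself a modulus of
continuity.
\item[d)] In \cite{BDSV} one component $G$ of $\Omega_1\cap\Omega_2$ is
taken to satisfy $A\subset\overline G$, and the proof of Proposition 3.1
there needs the layer along all of $A$ to lie in one connected set
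$\tilde V_r$. Condition \eqref{common} says this quantitatively. For
disconnected $A$ we do not claim constants independent of $r_1$.
\end{itemize}
\end{remark}

\begin{theorem}\label{main}
Under these assumptions, let $u_i,\tilde u_i$ be the weak solutions of
\eqref{problem} for $\Omega_i,\gamma_i$ with fluxes $g,\tilde g$. There
are $C,\beta>0$, depending only on the a priori data, with the following
property. If $\eps>0$ and
\[
\|u_1-u_2\|_{L^2(\Sigma\times(t_1,T))}\le\eps,\qquad
\|\tilde u_1-\tilde u_2\|_{L^2(\Sigma\times(t_1,T))}\le\eps,
\]
then the Hausdorff distance satisfies
\begin{equation}\label{shape}
d_{\mathcal H}(\overline\Omega_1,\overline\Omega_2)\le
\eta(\eps):=C\big(\log(1+1/\eps)\big)^{-\beta},
\end{equation}
and, for all $P\in I_1$, $Q\in I_2$ and $t\in[t_1,T]$,
\begin{equation}\label{impedance}
|\gamma_1(P,t)-\gamma_2(Q,t)|\le C\big(\eta(\eps)+|P-Q|\big)^{1/2}.
\end{equation}
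\end{theorem}

With $\eta(0)=0$, the function $\eta$ is continuous and increasing, and
$\eta(s)\le C|\log s|^{-\beta}$ for $0<s<1$. When $|P-Q|\le2\eta(\eps)$,
the right side of \eqref{impedance} is at most a function of the same form
with other constants. Thus both conclusions of \cite[Theorem 2.3]{BDSV}
follow.

\section{Proof of Theorem \ref{main}}\label{sec3}

From now on $C$ and $c$ are positive constants that depend only on the a
priori data. Every statement also holds with the indices $1,2$ exchanged.

Put $d_i(x)=\dist(x,\R^n\setminus\Omega_i)$ and $d=\min\{d_1,d_2\}$. Fix
$\rho\le\min\{r_1,1/2\}$, with $\rho^2\le\min\{t_1/2,T-t_1\}$, so small
in terms of $L$ that $\partial\Omega_i$ is touched at each point by an
interior and an exterior ball of radius $2\rho$. We use the following
elementary consequences.
\begin{itemize}
\item For $P\in\partial\Omega_i$ and $0\le s\le2\rho$ we have
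$d_i(P-s\nu_i(P))=s$. Each $x$ with $0<d_i(x)<2\rho$ has this form, with
$P$ its nearest boundary point, and $\nabla d_i(x)=-\nu_i(P)$.
\item For $0<s\le\rho$ the set $\{d_i\ge s\}$ is connected, being a
retract of $\Omega_i$ along the normals, and $|\{0<d_i<s\}|\le Cs$.
\item The diameter of $\Omega_i$ and the area of $\partial\Omega_i$ are
at most $C$.
\end{itemize}
By \eqref{common}, $\nu_1=\nu_2=:\nu$ on $\overline A$. Let
$x_0=P_0-\rho\nu(P_0)$ and, for $0<r\le\rho/2$, let $U_r$ be the connected
component of $\{d>r\}$ that contains $x_0$. Normal segments join the layer
along $\overline A$ to $\overline\Gamma$. Hence, for $P\in\overline A$ and
$0<s\le\rho$,
\begin{equation}\label{layer}
x=P-s\nu(P)\ \text{ has }\ d_1(x)=d_2(x)=s,
\quad\text{and }x\in U_r\text{ if }s>r .
\end{equation}
Since the mean minimizes the $L^2$ distance to constants, \eqref{flux}
and \eqref{indep} give
\begin{equation}\label{gap}
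\max|\tilde g-g|\ge c .
\end{equation}

Extend $g,\tilde g,\gamma_i$ by zero, so that
$\partial_{\nu_i}u_i+\gamma_iu_i=g$ on all of $\partial\Omega_i$, and
likewise for $\tilde u_i$. By the boundedness and H\"older gradient
estimates for the conormal problem \cite[Chapter VI]{Li}, each of
$f=u_i,\tilde u_i$ satisfies, on $\overline\Omega_i\times[t_1/4,T]$,
\begin{equation}\label{reg}
\begin{gathered}
|f|+|\nabla f|\le C,\\
|f(x,t)-f(y,\tau)|+|\nabla f(x,t)-\nabla f(y,\tau)|
\le C\big(|x-y|^2+|t-\tau|\big)^{1/4}.
\end{gathered}
\end{equation}

\begin{proposition}[Lower bound for $u$]\label{p-pos}
We have $u_i\ge c$ in $\overline\Omega_i\times[t_1/2,T]$.
\end{proposition}

Therefore $\lambda_i=\tilde u_i/u_i-1$ satisfies \eqref{reg} for
$t\ge t_1/2$. For these times $b_i=\nabla u_i/u_i$ is bounded and
$\frac12$-H\"older in $x$, and a direct computation gives
\begin{equation}\label{lambda}
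\left\{\begin{array}{ll}
\partial_t\lambda_i=\Delta\lambda_i+2b_i\cdot\nabla\lambda_i
  & \text{in }\Omega_i,\\
\lambda_i=0 & \text{for }t\le t_1,\\
\partial_{\nu_i}\lambda_i=0
  & \text{on }\partial\Omega_i\cap B_1(P),\text{ for each }P\in\overline{I_i}.
\end{array}\right.
\end{equation}
With $w=u_1-u_2$ and $\tilde w=\tilde u_1-\tilde u_2$, define
\[
\omega(r)=r^{1/2}+\sup_{U_r\times[t_1,T]}
\big(|w|+|\nabla w|+|\tilde w|+|\nabla\tilde w|\big).
\]
By \eqref{reg} and Proposition \ref{p-pos},
\begin{equation}\label{diff}
|\nabla\lambda_1-\nabla\lambda_2|+|b_1-b_2|\le C\omega(r)
\qquad\text{in }U_r\times[t_1,T].
\end{equation}

\begin{definition}
Let $G$ be one of $\Omega_1$, $\Omega_2$, $\Omega_1\cap\Omega_2$, and put
$\delta(x)=\frac1{20}\min\{\rho,\dist(x,\R^n\setminus G)\}$. A chain of
length $k$ in $G$ is a sequence $z_0,\dots,z_k\in G$ with
$|z_{j+1}-z_j|\le\min\{\delta(z_j),\delta(z_{j+1})\}$. We denote by $N(r)$
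the least integer such that every point of $U_r$ is joined to $x_0$ by a
chain in $\Omega_1\cap\Omega_2$ of length at most $N(r)$.
\end{definition}

Chains are counted in two ways.
\begin{itemize}
\item[(C1)] If $S\subset G$ is connected and at distance at least $r$ from
$\R^n\setminus G$, where $r\le\rho$, then any two of its points are joined
by a chain of points of $S$ of length at most $Cr^{-n}$. Indeed, take a
shortest sequence in $S$ that joins them with steps at most $r/20$. The
balls of radius $r/40$ about its points of even index are disjoint subsets
of $G$.
\item[(C2)] If a unit speed segment $x_s$, $0\le s\le\ell\le\rho$,
satisfies $\dist(x_s,\R^n\setminus G)\ge r+s/2$, where $r\le\rho/2$, then
its ends are joined by a chain of length at most $C\log(1/r)$. Indeed, a
step of size $(r+s/2)/20$ multiplies $r+s/2$ by $41/40$.
\end{itemize}

\begin{proposition}[Continuation from Cauchy data]\label{p-cauchy}
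If $0<r\le\rho/2$ and $\eps\le r^{n+2}$, then
\[
\omega(r)\le C\big(r^{1/2}+r^{-n}\eps^{\kappa}\big),\qquad
\kappa=\exp\big(-C[N(r)+\log(1/r)]\big).
\]
\end{proposition}

\begin{proposition}[Upper bound for $\lambda$]\label{p-upper}
If $0<r\le\rho/2$ and $t\in[t_1,T]$, then
\[
\int_{\{d_1\ge2r\}\setminus\Omega_2}\lambda_1^2(x,t)\,dx\le C\omega(r).
\]
\end{proposition}

\begin{proposition}[Lower bound for $\lambda$]\label{p-lower}
There are $t_*\in(t_1,T]$ and $K\ge1$, with $K$ depending only on the a
priori data, such that
\[
\int_{B_s(x)}\lambda_1^2(y,t_*)\,dy\ge cs^K
\qquad\text{whenever }B_s(x)\subset\Omega_1\setminus\Omega_2,\ s\le\rho .
\]
\end{proposition}

We call the domains \emph{$h$-close} if $\{d_1\ge h\}\subset\Omega_2$ and
$\{d_2\ge h\}\subset\Omega_1$.

\begin{lemma}\label{l-close}
Suppose that the domains are $h$-close, with $0<h\le\rho/100$. Then
\begin{itemize}
\item[i)] $|d_1-d_2|\le h$ and
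$d_{\mathcal H}(\overline\Omega_1,\overline\Omega_2)\le h$;
\item[ii)] $|\nu_1(P)-\nu_2(Q)|^2\le4(h+|P-Q|)/\rho$ for all
$P\in\partial\Omega_1$, $Q\in\partial\Omega_2$;
\item[iii)] $N(r)\le C\log(1/r)$ for $0<r\le\rho/2$.
\end{itemize}
\end{lemma}

\begin{proof}
i) If $d_1(x)>h$, the ball of radius $d_1(x)-h$ about $x$ lies in
$\{d_1\ge h\}\subset\Omega_2$, so $d_2(x)\ge d_1(x)-h$. Also, every point
of $\overline\Omega_1$ is within $h$ of $\{d_1\ge h\}$.

ii) Write $\nu_1=\nu_1(P)$ and $\nu_2=\nu_2(Q)$. The ball
$B_{\rho-h}(P-\rho\nu_1)$ lies in $\Omega_2$, so it is disjoint from
$B_\rho(Q+\rho\nu_2)$. Hence $|P-Q|+\rho|\nu_1+\nu_2|\ge2\rho-h$. Now use
$|\nu_1-\nu_2|^2=4-|\nu_1+\nu_2|^2\le4(2-|\nu_1+\nu_2|)$.

iii) We may take $h=\rho/100$. The set $S=\{d_1\ge2h\}$ is connected and
contains $x_0$, and $d\ge h$ on it. By (C1) its points are joined to $x_0$
by chains of length at most $C$. Let $x\in U_r\setminus S$, with nearest
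points $P\in\partial\Omega_1$ and $Q\in\partial\Omega_2$. Then
$|P-Q|\le d_1(x)+d_2(x)\le5h$, so $|\nu_1-\nu_2|\le1/2$ by ii). For
$0\le s\le\rho/2$ the point $x_s=x-s\nu_1$ is within $s/2$ of $x-s\nu_2$.
Therefore
\[
d_1(x_s)=d_1(x)+s,\qquad d_2(x_s)\ge d_2(x)+s/2 .
\]
Since $x_{\rho/2}\in S$, (C2) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to treat $\eps\le\eps_0$, where $\eps_0\in(0,1/2]$ depends only
on the a priori data. For larger $\eps$ the estimates follow from the
bounds on the diameters and on $\gamma_i$.

\emph{Step 1: from $\omega$ to the domains.} Put
$h(r)=C_1\omega(r)^{1/K}$ with $C_1\ge4$, so that $h(r)\ge4r$. We claim
that, for $C_1$ large enough in terms of the a priori data,
\begin{equation}\label{key}
\text{the domains are $h(r)$-close whenever }h(r)\le\rho .
\end{equation}
Suppose that $x\notin\Omega_2$ and $d_1(x)\ge h=h(r)$. By the exterior ball
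property of $\Omega_2$, the set $B_{h/2}(x)\setminus\Omega_2$ contains a
ball of radius $h/4$. On that ball $d_1\ge h/2\ge2r$. Propositions
\ref{p-upper} and \ref{p-lower} give
\[
c(h/4)^K\le C\omega(r)=C(h/C_1)^K,
\]
which is false for large $C_1$. This proves \eqref{key}.

\emph{Step 2: the rough estimate.} By (C1), $N(r)\le Cr^{-n}$. In
Proposition \ref{p-cauchy}, first fix $r$ small and then choose $\eps_0$
small, so that $h(r)\le\rho/100$. By \eqref{key} and Lemma \ref{l-close},
we now have $N(r)\le C\log(1/r)$ for \emph{all} $r\le\rho/2$.

\emph{Step 3: the logarithmic estimate.} Proposition \ref{p-cauchy} now
reads $\omega(r)\le C(r^{1/2}+r^{-n}\eps^{r^p})$, with $p>0$ depending only
on the a priori data. Take $r=|\log\eps|^{-1/(2p)}$, which is admissible
after decreasing $\eps_0$. Then $\eps^{r^p}=\exp(-|\log\eps|^{1/2})$, and
so
\[
h:=h(r)\le C|\log\eps|^{-\beta},\qquad\beta=\frac1{4pK}.
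\]
Decreasing $\eps_0$ once more, we have $h\le\rho/100$. Then \eqref{key} and
Lemma \ref{l-close} i) give \eqref{shape}.

\emph{Step 4: the impedance.} Keep $r$ and $h$ from Step 3. The set
$\{d_1\ge2h\}$ is connected and contains $x_0$, and $d\ge h>r$ on it. So it
lies in $U_r$, and in particular $x=P-2h\nu_1(P)\in U_r$. By \eqref{diff}
and $\omega(r)\le h$, at any time $t\in[t_1,T]$,
\begin{align*}
|b_1(P)-b_2(Q)|&\le|b_1(P)-b_1(x)|+|b_1(x)-b_2(x)|+|b_2(x)-b_2(Q)|\\
&\le C(h+|P-Q|)^{1/2}.
\end{align*}
Since $\gamma_i=-b_i\cdot\nu_i$ on $I_i$, this and Lemma \ref{l-close} ii)
give \eqref{impedance}.
\end{proof}

\section{Proofs of Propositions \ref{p-cauchy}, \ref{p-upper} and
\ref{p-lower}}\label{sec4}

At a given time $t$, write
\[
\|f\|_{x,s}=\Big(s^{-n}\int_{B_s(x)}f^2(y,t)\,dy\Big)^{1/2}.
\]
The following is a special case of \cite[Theorem 2, part 2]{EFV}, after
reversing time and rescaling.

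\begin{theorem}[Interior two-sphere one-cylinder inequality]\label{t-efv}
Let $0<R\le1$, and let $\sigma$ be a symmetric matrix function on
$B_{4R}(x)$ with eigenvalues in $[\Lambda^{-1},\Lambda]$ and Lipschitz
constant at most $\Lambda$. Suppose that $f\in H^{2,1}$ satisfies
\[
|f|\le\Lambda,\quad
|f_t-\mathrm{div}(\sigma\nabla f)|\le\Lambda|\nabla f|
\quad\text{in }B_{4R}(x)\times(t-16R^2,t].
\]
Then, at time $t$ and with $C_0$ depending only on $n$ and $\Lambda$,
\[
\|f\|_{x,R}\le C_0\|f\|_{x,s}^{1/(1+C_0\log(R/s))},\qquad0<s\le R/2 .
\]
\end{theorem}

Suppose that $|f|\le C$ and $|f_t-\Delta f|\le C|\nabla f|$ in
$G\times[t_1/2,T]$, and let $z_0,\dots,z_k$ be a chain in $G$. Consecutive
values of $\delta$ are comparable, and
$B_{\delta(z_{j+1})}(z_{j+1})\subset B_{4\delta(z_j)}(z_j)$. Apply Theorem
\ref{t-efv} at each $z_j$ with $s=\delta(z_j)$ and $R=4s$. We obtain, at
every time $t\in[t_1,T]$,
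\begin{equation}\label{chain}
\|f\|_{z_k,\delta(z_k)}\le C\|f\|_{z_0,\delta(z_0)}^{\theta^k},
\end{equation}
where $\theta\in(0,1)$ and $C$ depend only on the a priori data.

If $f$ satisfies \eqref{reg} in $B_s(x)$, $s\le1$, then it differs there
by at most $Cs^{3/2}$ from its first order Taylor polynomial at $x$. Hence
\begin{equation}\label{point}
|f(x,t)|+|\nabla f(x,t)|\le C\big(s^{-1}\|f\|_{x,s}+s^{1/2}\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{p-cauchy}]
We treat $w$; the argument for $\tilde w$ is the same. Let
$G=\Omega_1\cap\Omega_2$ and $B=B_r(P_0)$. By \eqref{layer},
$B\cap\Omega_1=B\cap\Omega_2$. Let $W$ equal $w$ in $B\cap G$ and $0$ in
$B\setminus G$. Since $\partial_\nu w=0$ on $\Sigma$, Green's formula
gives, in the sense of distributions in $B\times(t_1,T)$,
\[
(\partial_t-\Delta)W=\mathrm{div}\,\mu,
\]
where $\mu$ is $w\nu$ times the surface measure of
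$(\Sigma\cap B)\times(t_1,T)$. The total variation of $\mu$ is at most
$C\eps$. Let $H$ be the heat kernel and $D=\sum_j\partial_jH*\mu_j$. Since
$\nabla H\in L^1(\R^n\times(0,T))$ and $|\nabla H(x,t)|\le C|x|^{-n-1}$,
\[
\|D\|_{L^1(\R^n\times(t_1,T))}\le C\eps,\qquad
|D(x,t)|\le C\eps\,\dist(x,\Sigma)^{-n-1}.
\]
The function $Z=W-D$ solves the heat equation in $B\times(t_1,T)$.

Fix $t\in[t_1+r^2,T)$. The interior $L^1$--$L^\infty$ estimate gives
\[
|Z|\le C(1+\eps r^{-n-2})\le C
\qquad\text{in }B_{r/2}(P_0)\times(t-r^2/4,t].
\]
Put $a=r/40$ and $x^\pm=P_0\pm a\nu(P_0)$. On both balls $B_{a/2}(x^\pm)$
we have $|D|\le C\eps r^{-n-1}\le C\eps^{1/(n+2)}$. Moreover $Z=-D$ on
$B_{a/2}(x^+)$, and $Z=w-D$ on $B_{a/2}(x^-)\subset B_{3a}(x^+)$. Theorem
\ref{t-efv}, applied to $Z$ at $x^+$ with $s=a/2$ and $R=3a$, therefore
yields
\[
\|w\|_{x^-,\delta(x^-)}\le C\eps^c .
\]

By \eqref{layer} and (C2), a chain of length at most $C\log(1/r)$ joins
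$x^-$ to $x_0$. So \eqref{chain} gives
$\|w\|_{x,\delta(x)}\le C\eps^\kappa$ for every $x\in U_r$. Now
\eqref{point} with $s=r/20\le\delta(x)$ gives
\[
|w(x,t)|+|\nabla w(x,t)|\le C\big(r^{-1-n/2}\eps^\kappa+r^{1/2}\big),
\]
and $1+n/2\le n$. By \eqref{reg}, the bound extends to all $t\in[t_1,T]$
at the cost of a further $Cr^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-upper}]
Let $\phi(s)=\min\{1,(s/r-1)_+\}$ and define
\[
\chi=\phi(d_1)-\mathbf 1_{U_r}\,\phi(d).
\]
This function is Lipschitz, because $d=r$ on $\partial U_r$. It satisfies
$0\le\chi\le1$, has compact support in $\Omega_1$, and equals $1$ on
$\{d_1\ge2r\}\setminus\Omega_2$.

The gradient of a Lipschitz function vanishes almost everywhere on its zero
set, and $d=d_2<d_1$ on $U_r\cap\{\chi>0\}$. Hence, almost everywhere,
\[
\nabla\chi=\frac1r\big(\mathbf 1_{S_1}\nabla d_1
-\mathbf 1_{S_2}\nabla d_2\big),
\]
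where
\[
S_1=\{\chi>0,\ r<d_1<2r\},\qquad
S_2=U_r\cap\{\chi>0,\ r<d_2<2r\}.
\]
Let $x\in S_i$ and let $P$ be its nearest point on $\partial\Omega_i$. If
$P\in\overline A$, then \eqref{layer} would give $\chi(x)=0$. So
$P\in\overline{I_i}$, and by \eqref{lambda} and \eqref{reg}
\[
|\nabla\lambda_i(x)\cdot\nabla d_i(x)|
=|(\nabla\lambda_i(x)-\nabla\lambda_i(P))\cdot\nu_i(P)|\le Cr^{1/2}.
\]
On $S_2\subset U_r$ we may replace $\nabla\lambda_2$ by $\nabla\lambda_1$
with an error $C\omega(r)$, by \eqref{diff}. Since $|S_i|\le Cr$, it
follows that
\[
\int|\nabla\lambda_1\cdot\nabla\chi|\,dx\le C\omega(r),\qquad t_1\le t\le T.
\]
Put $Y(t)=\int\chi\lambda_1^2\,dx$. Then $Y(t_1)=0$ and, by \eqref{lambda},
\begin{align*}
Y'&=-2\int\chi|\nabla\lambda_1|^2
+4\int\chi\lambda_1\,b_1\cdot\nabla\lambda_1
-2\int\lambda_1\nabla\lambda_1\cdot\nabla\chi\\
&\le2\|b_1\|_\infty^2\,Y+C\omega(r).
\end{align*}
Gronwall's inequality gives $Y\le C\omega(r)$.
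\end{proof}

\begin{proof}[Proof of Proposition \ref{p-lower}]
We drop the index from $u_1,\lambda_1,\nu_1$ and take $G=\Omega_1$.

\emph{Balls of fixed size.} By \eqref{gap} there is a point $(P_*,t_*)$,
with $P_*\in A$ and $t_*>t_1$, where
$|\partial_\nu(u\lambda)|=|\tilde g-g|\ge c$. We work at time $t_*$. By
\eqref{reg} we have $|\lambda|+|\nabla\lambda|\ge c$ at $P_*$, and hence
also at $x_*=P_*-a\nu(P_*)$ for a small fixed $a$. Then \eqref{point}, with
a small fixed radius, gives $\|\lambda\|_{x_*,\delta(x_*)}\ge c$. By (C1)
and \eqref{chain}, for each $\ell>0$,
\begin{equation}\label{bulk}
\|\lambda\|_{z,\delta(z)}\ge c_\ell\qquad\text{if }d_1(z)\ge\ell,
\end{equation}
where $c_\ell>0$ depends only on $\ell$ and the a priori data.

\emph{Reflection.} Let $P\in\overline{I_1}$, and use coordinates in which
$P=0$ and $\Omega_1$ is locally $\{x_n>\varphi(x')\}$. With a standard
mollifier $m$ on $\R^{n-1}$, put
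\[
F(y)=\int\nabla\varphi(y'-y_n\xi)\,m(\xi)\,d\xi,\qquad
\Psi(y)=\big(y'-y_nF(y),\ \varphi(y')+y_n\big).
\]
Since $\nabla\varphi$ is Lipschitz, we have $|F|\le C|y|$,
$|\nabla F|\le C$ and $|D^2F|\le C/|y_n|$ near $0$. So
$\|\Psi\|_{C^{1,1}}\le C$ there, and $D\Psi(0)$ is the identity. Moreover
\[
\Psi_n(y)-\varphi(\Psi'(y))=y_n\big(1+O(|y|^2)\big).
\]
Thus there is $R\le\rho/8$, depending only on the a priori data, such that
$\Psi$ is a diffeomorphism on $B_{5R}$, both $\Psi$ and $\Psi^{-1}$ have
Lipschitz constant at most $2$, and $\Psi(y)\in\Omega_1$ exactly when
$y_n>0$.

For $y_n>0$ the function $f=\lambda\circ\Psi$ solves
\begin{equation}\label{flat}
f_t=\mathrm{div}(\sigma\nabla f)+\hat b\cdot\nabla f,\qquad
\sigma=(D\Psi^TD\Psi)^{-1},
\end{equation}
with $\sigma$ Lipschitz and $\hat b$ bounded. On $y_n=0$ the vector
$\partial_n\Psi=(-\nabla\varphi,1)$ is normal to $\partial\Omega_1$. Hence
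$\sigma_{jn}=0$ there for $j<n$, and $\partial_nf=0$ there by
\eqref{lambda}. Reflect $\hat b_n$ and $\sigma_{jn}=\sigma_{nj}$, $j<n$,
oddly in $y_n$. Reflect $f$ and the other coefficients evenly. Then
$\sigma$ remains Lipschitz, and $f$ is a weak solution of \eqref{flat} in
$B_{5R}\times(t_1/2,T]$. By interior regularity, $f$ is locally in
$H^{2,1}$.

\emph{Small balls.} Let $B_s(x)\subset\Omega_1\setminus\Omega_2$. Suppose
first that $d_1(x)<R/4$. Since $x\notin\Omega_2$, \eqref{layer} shows that
its nearest point $P\in\partial\Omega_1$ belongs to $\overline{I_1}$. Take
$\Psi$ and $f$ as above and let $y=\Psi^{-1}(x)$, so that $|y|<R/2$. The
set $\Psi(B_R(y))$ contains $B_{R/4}(P)$, and hence $B_{\delta(z)}(z)$ for
$z=P-\frac R8\nu(P)$. So \eqref{bulk} and Theorem \ref{t-efv} give
\[
c\le\|f\|_{y,R}\le C\|f\|_{y,s/2}^{1/(1+C\log(2R/s))}.
\]
It follows that $\|f\|_{y,s/2}\ge cs^C$. Since
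$\Psi(B_{s/2}(y))\subset B_s(x)$, this is the required bound.

If $d_1(x)\ge R/4$, apply Theorem \ref{t-efv} to $\lambda$ itself at $x$,
with radii $\min\{s,\delta(x)/2\}$ and $\delta(x)$, and use \eqref{bulk}
in the same way.
\end{proof}

\section{Proof of Proposition \ref{p-pos} (Lower Bound for $u$)}\label{sec5}

We omit the index $i$ from $u_i,\Omega_i,\gamma_i,\nu_i$. Since $g\ge0$
and $\gamma\ge0$, the comparison principle gives $u\ge0$. We start from a
Taylor expansion at a heated point, as in \cite{Si,BDSV}. Fix
$P_1\in A_i^2$. By \eqref{flux} and \eqref{reg},
\[
0\le u(P_1-s\nu(P_1),t)\le u(P_1,t)-\Phi_1s+Cs^{3/2},
\qquad0<s\le\rho,\ t\ge t_1/4 .
\]
Taking $s$ small, we find $u(P_1,t)\ge c$. So there is
$a\le\min\{\rho/8,\,2/(9\overline\gamma)\}$, depending only on the a priori
data, such that
\begin{equation}\label{seed}
u\ge c\qquad\text{in }
\big(\overline\Omega\cap B_{5a}(P_1)\big)\times[t_1/4,T].
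\end{equation}

Let $(\bar x,\bar t)\in\overline\Omega\times[t_1/2,T]$ and
$t_0=\bar t-t_1/4$. Apply (C1) to $\{d_i\ge2a\}$ and join consecutive
points of the chain by segments. This gives a polygonal path $z(t)$,
$t_0\le t\le\bar t$, with
\[
z(t_0)=P_1-2a\nu(P_1),\quad|z(\bar t)-\bar x|\le2a,\quad
d_i(z(t))\ge a,\quad|z'(t)|\le C .
\]
Define
\[
q=9a^2-|x-z(t)|^2,\qquad\psi=e^{-kt}q_+^2 .
\]
The function $\psi$ is $C^{1,1}$ in $x$ and Lipschitz in $t$. Where $q>0$,
\[
(\partial_t-\Delta)q^2=2q(q_t+2n)-8(9a^2-q)\le Cq-72a^2\le kq^2,
\]
provided $k$ is large in terms of the a priori data. Thus
$\psi_t\le\Delta\psi$.

Now let $P\in\partial\Omega$ be a point where $q>0$, so that $|P-z|<3a$.
The balls $B_a(z)$ and $B_\rho(P+\rho\nu)$ are disjoint, that is,
\[
|P-z|^2+2\rho(P-z)\cdot\nu\ge2\rho a+a^2 .
\]
Hence $(P-z)\cdot\nu\ge a-4a^2/\rho\ge a/2$, and
\[
\partial_\nu q^2+\gamma q^2=q\big(-4(P-z)\cdot\nu+\gamma q\big)
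\le q\,(-2a+9\overline\gamma a^2)\le0 .
\]
So $\psi$ is a subsolution of the homogeneous Robin problem, while $u$ is
a supersolution. By \eqref{seed}, $u\ge c\psi$ at time $t_0$. The
comparison principle then gives
\[
u(\bar x,\bar t)\ge c\,\psi(\bar x,\bar t)\ge25\,c\,a^4e^{-kT}.
\]
This proves Proposition \ref{p-pos}.\qed

\end{document}
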